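# Divergence of the localization length in the two-dimensional Anderson model with random hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2D Anderson Hamiltonian with purely off-diagonal disorder at the band center, where transfer-matrix data have long indicated critical behavior. For independent bounded hopping elements with a bounded density, we prove that the localization length of a strip of width $M$ exceeds $(\log M)^\alpha$ for all large $M$, with an absolute exponent $\alpha>0$. This holds at every disorder strength and for periodic, antiperiodic and hard-wall boundaries. Moreover, for each small $h>0$, a positive fraction of all Lyapunov exponents of a wide strip lies below $h$. The conjectured linear growth in $M$ is not obtained.

## I. INTRODUCTION

Since Anderson's work [1], the first question about a disordered lattice has been whether its localization length is finite. In two dimensions (2D), scaling theory [2] answers yes for any amount of potential disorder. A recent preprint [3] gives a proof of pure point spectrum for uniformly distributed onsite energies.

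The answer is expected to change when only the hopping elements are random. Eilmes, Römer and Schreiber [4] studied this case on the square lattice with the transfer-matrix method (TMM). At the band center $E=0$, they found that the largest localization length $\lambda(M)$ of a strip is proportional to its width $M$, up to $M=180$. Later numerical work [5] and field theory [6,7] support this finding. However, finite samples cannot exclude a very large localization length, and sublattice symmetry alone does not prevent localization [7,8]. Arguments that translation symmetry of the ensemble supplies the missing protection [9,10] are not proofs.

Exact results concern other regimes. Hard-wall strips of odd width have $\lambda=\infty$ at $E=0$ by a parity effect [11], which says nothing about even widths. Localization has been proved near the band edges [12], and away from $E=0$ in chiral strips of fixed width [13]. To our knowledge, no previous result excludes that $\lambda(M)$ stays bounded along even $M$. There are two obstacles. First, $\lambda(M)$ describes typical samples of infinite length, so estimates driven by rare samples do not control it. Second, the density of states is expected to be too singular at $E=0$ for a Wegner estimate to hold [6,7].

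Here we prove that $\lambda(M)$ diverges. More precisely, the nonnegative Lyapunov exponents $\gamma_1,\dots,\gamma_M$ at $E=0$ satisfy

$$
\#\{j:\gamma_j<h\}\ \ge\ M\exp\left(-\tfrac14h^{-1/\alpha}\right),\qquad (\log M)^{-\alpha}\le h\le h_0 . \tag{1}
$$

Thus at least $M^{3/4}$ channels have localization lengths above $(\log M)^\alpha$. The result covers every box distribution of Ref. [4].

Section II fixes the notation. In section III we show that the maximum principle for zero-energy solutions fails with fixed probability on every scale. In section IV we construct the logarithmic determinant $F(h)$ in an imaginary vector potential $h$, together with a rescaling of the sites that replaces the Wegner estimate. Section V shows that $F$ cannot be flat near $h=0$. We translate this into Eq. (1) in section VI and conclude in section VII.

## II. THE MODEL

We consider

$$
H=\sum_{\langle xy\rangle}t_{xy}\big(|x\rangle\langle y|+|y\rangle\langle x|\big)
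$$

on the square lattice. The nearest-neighbor elements $t_{xy}$ are real, independent and identically distributed, with bounded support and bounded density. The box distribution on $[c-w/2,c+w/2]$ is included for all $c$ and all $w>0$. The energy scale is irrelevant at $E=0$, so we take $|t|\le1$ and call the density bound $D$.

Positive constants $C,c_1$ depend only on $D$ and may change from line to line. Lattice distances are measured in the maximum norm, and $e_1,e_2$ are the unit vectors.

Let $A$ and $B$ be the sites with even and odd $x_1+x_2$. We put $\varepsilon=1$ on $A$ and $\varepsilon=-1$ on $B$. The Hamiltonian is determined by the block $K=(t_{ab})_{a\in A,\,b\in B}$.

On an $n\times n$ torus with $n$ even, a *gauge of slope* $h\in\mathbb R^2$ is a function $v=\phi+h\cdot x$ with $\phi$ periodic. We define

$$
K_v(a,b)=e^{v(a)-v(b)}t_{ab},
$$

where the difference is taken along the bond. For $\phi=0$ we write $K_h$. This is the imaginary vector potential of Hatano and Nelson [14]. The same definitions apply to the $n\times n$ *cylinder*, which has hard walls in the second direction, when $h_2=0$. Rescaling rows and columns gives

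$$
\log|\det K_v|=\log|\det K_h|+\sum_x\varepsilon(x)\phi(x). \tag{2}
$$

We call $v$ *admissible* if $v(a)\le v(b)$ on every bond. Then $\|K_v\|\le4$. Since $\sum\varepsilon(x)\,h\cdot x$ vanishes on a $2\times2$ block, an admissible gauge satisfies

$$
-\sum_{\rm block}\varepsilon\phi=-\sum_{\rm block}\varepsilon v=\frac12\sum_{\text{bonds of block}}|\nabla v|\ \ge0. \tag{3}
$$

## III. LOOKING AT THE ZERO-ENERGY SOLUTIONS

We first turn the parity effect of Ref. [11] into a local statement about the plane. We compare indefinite quadratic forms, in the spirit of the cone method for Lyapunov exponents [15].

For even $s\ge2$ and $z\in A$, let $\mathcal S_z$ be the following event. There are a site $x_0\in B\cap(z+[0,s)^2)$ and a function $\psi$ on the $B$ sites within distance $s+1$ of $x_0$ such that

$$
\psi(x_0)=1,\qquad |\psi|\le3s,\qquad (K\psi)(a)=0\ \text{ for } a\in A \text{ within distance } s \text{ of } x_0 .
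$$

**Lemma 1.** $\mathbb P(\mathcal S_z)\ge1/100$.

*Proof.* Put $m=4s+1$ and $p=2sm$. The map $x\mapsto j=mx_1-x_2$ rolls the lattice into a helical tube with sites $j\in\mathbb Z$ and bonds $\{j,j+1\}$, $\{j,j+m\}$. Give these bonds independent hopping elements. Sublattice $B$ consists of the odd integers. The equation $K\psi=0$ determines $\psi$ from its values at $m$ consecutive odd integers, so its solutions form a space of dimension $m$.

Let $I_i$ be the set of odd integers in $(ip,(i+1)p)$. On the solution space consider

$$
q=\|\psi\|_{I_1}^2-\|\psi\|_{I_0}^2,\qquad q'=\|\psi\|_{I_2}^2-\|\psi\|_{I_3}^2 .
$$

Because $m$ is odd, either $q$ or $-q$ is nonnegative on a subspace of dimension $(m+1)/2$. The reflection $j\mapsto2p-j$ preserves the disorder distribution and exchanges $q$ with $-q$. Hence $q$ has such a subspace with probability at least $1/2$, and so does $q'$.

The signature of $q$ depends only on the bonds inside $(0,2p)$, and that of $q'$ only on those inside $(2p,4p)$. With probability at least $1/4$ both subspaces therefore exist. They then share a solution $\psi\ne0$.

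Normalize $\psi$ to be $1$ at a point $j_0$ where $|\psi|$ is largest on $I_1\cup I_2$. From $q,q'\ge0$ we get $|\psi|\le\sqrt{p/2}\le3s$ throughout $(0,4p)$. This interval contains all sites within distance $s+1$ of $j_0$.

Finally, $I_1\cup I_2$ is covered by the images of 25 squares $z+[0,s)^2$ with $z\in2\mathbb Z^2$. Each square, enlarged by $s+1$ on all sides, embeds injectively in the tube. Its hopping elements thus have the planar distribution, and $25\,\mathbb P(\mathcal S_z)\ge1/4$. ∎

## IV. THE LOGARITHMIC DETERMINANT

### A. Averages over a single hopping element

Every minor of $K$ is affine in each hopping element. We need three consequences of this. The last is a fractional-moment bound in the manner of Ref. [16].

**Lemma 2.** Let $P,P_1,\dots,P_J$ be nonzero complex polynomials in $N$ hopping elements, affine in each.

(i) View $P$ as a polynomial in $m$ chosen variables, and let $P'$ be one of its coefficients. Then $\mathbb E\log|P|\ge\mathbb E\log|P'|-Cm$. For the constant coefficient, this also holds if $P$ has degree at most two in each variable.

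(ii) $\mathbb E\max_j\big|\log|P_j|-\mathbb E\log|P_j|\big|\le C\big(\sqrt{N\log2J}+\log2J\big)$.

(iii) For any set $S$ of variables, $\mathbb E|\partial_SP/P|^{1/2}\le C^{|S|}$, where $\partial_S$ differentiates once in each of them.

*Proof.* Bounded density gives $\mathbb E|t-\zeta|^{-1/2}\le C$ for all complex $\zeta$. Distinguishing $|\beta_0|\ge2|\beta_1|$ from the opposite case, we obtain

$$
\mathbb E\,e^{|\xi|/2}\le C,\qquad \xi=\log\frac{|\beta_1t+\beta_0|}{\max(|\beta_0|,|\beta_1|)} .
$$

Iterating this gives (i). A quadratic is first factored into two affine terms.

By the same bound and Jensen's inequality, the martingale differences $d$ of $\log|P_j|$ have conditional expectations $\mathbb E\,e^{|d|/2}\le C$. Hence

$$
\mathbb E\exp\big[\theta(\log|P_j|-\mathbb E\log|P_j|)\big]\le e^{C\theta^2N}\qquad(|\theta|\le1/4).
$$

Summing over $j$ and both signs, and optimizing $\theta$, gives (ii).

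For (iii), write the ratio as a telescoping product over successive derivatives. The $i$th factor is $1/(t_i-\zeta_i)$, with $\zeta_i$ independent of $t_1,\dots,t_i$. Now integrate over $t_1,t_2,\dots$ in this order. ∎

### B. Finite boxes

Let $Q=[0,r)^2$ with $r$ even, and let $\partial Q$ be its outermost sites. For $U\subset\partial Q$, let $Z(U)$ be the determinant of $K$ restricted to $Q\setminus U$. We use only those $U$ for which $Q\setminus U$ has a perfect matching. These contain equally many $A$ and $B$ sites. Define

$$
\Psi_r(v)=\max_U\Big\{\mathbb E\log|Z(U)|-\sum_{x\in U}\varepsilon(x)v(x)\Big\},\qquad F_r(h)=r^{-2}\Psi_r(h\cdot x).
$$

Here the expectation acts only on $Z(U)$, even when we later insert a random $v$. The function $\Psi_r$ is convex. It is unchanged when separate constants are added to $v$ on $A$ and on $B$.

The reflection $x^*=(r-1-x_1,x_2)$ exchanges the sublattices. Writing $v^*(x)=v(x^*)$, we therefore have

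$$
\Psi_r(v)=\Psi_r(-v^*). \tag{4}
$$

Together with the diagonal reflection, this shows that $F_r$ has all symmetries of the square. Being convex, it is minimal at $0$. It is also $C$-Lipschitz.

Lemma 2(i) and the bound $\|K\|\le4$ give $|\mathbb E\log|Z(U)||\le Cr^2$. Taking for $U$ the two end sites of every second row, of either parity, gives $F_r(h)\ge|h_1|/4-C$. Thus there is $h_*\ge1$, depending only on $D$, such that $F_r(h)\ge F_r(0)+1$ for $|h|\ge h_*$. From now on all prescribed slopes satisfy $|h|\le h_*+1$.

For the translated box $z+Q$, $z\in A$, we set $v_z=v(z+\cdot)$ and

$$
Y_z=\max_U\big|\log|Z_z(U)|-\mathbb E\log|Z(U)|\big| .
$$

There are at most $2^{4r}$ sets $U$, so Lemma 2(ii) gives $\mathbb EY_z\le Cr^{3/2}$.

### C. A well-conditioned gauge

The matrix $K_h$ may have very small singular values. We now remove them by a change of gauge. The relation between cycle products and principal minors used here goes back to Rump [17]. We prove the simple version that we need.

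**Lemma 3.** Put $\ell=C_0\log^2n$, with a sufficiently large absolute constant $C_0$. On the torus or the cylinder, with probability at least $1-Cn^{-2}$, there is an admissible gauge $v$ of slope $h$ with $\|K_v^{-1}\|\le e^\ell$.

*Proof.* For bonds $e=(a_e,b_e)$ and $f$, define

$$
X_{ef}=e^{h\cdot(a_e-b_e)}K_h^{-1}(b_e,a_f).
$$

The principal minors of $X$ are $\det X_S=\partial_S\det K_h/\det K_h$. There are at most $2n^2$ bonds, so Lemma 2(iii) gives

$$
\sum_{S\ne\emptyset}n^{-4|S|}\,\mathbb E|\det X_S|^{1/2}\le Cn^{-2}.
$$

With the stated probability, $|\det X_S|\le n^{8|S|}$ for all $S$.

Let $\mu_1=3n^8$ and $\mu_{j+1}=(4n^2)^{1/j}\mu_j$. We claim that along any simple cycle of $m$ indices, the entries of $|X|$ have geometric mean at most $\mu_m$.

Otherwise take a shortest violating cycle, with index set $S$ and geometric mean $\mu>\mu_m$. After a diagonal similarity, all its entries have modulus $\mu$. Any other entry of $X_S$ forms, with an arc of this cycle, a cycle of length $j<m$. Its modulus is therefore at most $\mu(\mu_j/\mu)^j\le\mu/(4n^2)$. So $X_S/\mu$ differs from a signed permutation matrix by at most $1/2$ in norm. This gives $|\det X_S|\ge(\mu/2)^m>n^{8m}$, a contradiction.

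All cycles thus have geometric mean at most $\mu_*=\mu_{2n^2}=e^{O(\log^2n)}$. Now consider the inequalities

$$
\phi(a)-\phi(b)\le-h\cdot(a-b)\quad\text{on bonds},
$$

$$
\phi(b)-\phi(a)\le\log\mu_*-\log|K_h^{-1}(b,a)|\quad\text{for all pairs}.
$$

Such a system has a solution, given by shortest paths, if its right-hand sides have nonnegative sum around each directed cycle. This is what we have just shown. The resulting $v$ is admissible, and all entries of $K_v^{-1}$ are at most $\mu_*$ in modulus. ∎

For this gauge, Eq. (2) yields $-\sum\varepsilon\phi\le C\ell n^2$. On the torus, summing $v(b)-v(a)$ over all bonds gives $-4\sum\varepsilon\phi$. Hence

$$
\sum_{\rm bonds}|\nabla v|\le C\ell n^2. \tag{5}
$$

### D. The infinite system

Place a grid of $\lfloor n/r\rfloor^2$ boxes $z+Q$ on the torus or cylinder, with the leftover region tiled by $2\times2$ blocks. Call a site *exceptional* if it is left over or lies on the boundary of a box. The number of these sites, and of bonds outside the boxes, is at most $N'=Cn^2(1/r+r/n)$.

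Expand $\det K_h$ in the bonds outside the boxes. There are at most $2^{N'}$ terms. Each is a product of one minor per box and a factor bounded by $e^{CN'}$. Therefore

$$
n^{-2}\,\mathbb E\log|\det K_h|\le F_r(h)+C(r^{-1/2}+r/n). \tag{6}
$$

For the converse, take the gauge of Lemma 3. In each box choose the set $U$ that attains $\Psi_r(v_z)$. Let $\widetilde K$ be the direct sum of the corresponding submatrices of $K_v$, completed by a permutation matrix on the remaining sites.

The difference $\widetilde K-K_v$ is supported on exceptional rows and columns. It has rank at most $N'$ and norm at most $8$, so

$$
|\det\widetilde K|\le(1+8e^\ell)^{N'}|\det K_v| .
$$

Using Eq. (2), and Eq. (3) on the leftover region, we find

$$
\log|\det K_h|\ge\sum_{z\in\rm grid}\big[\Psi_r(v_z)-Y_z\big]-C\ell N'. \tag{7}
$$

On the torus we average Eq. (7) over all translates of the grid by $A$. We denote the average over $z\in A$ by $\langle\cdot\rangle$. Since $\langle v_z\rangle$ equals $h\cdot x$ plus a constant on each sublattice, convexity gives $\langle\Psi_r(v_z)\rangle\ge r^2F_r(h)$.

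On the cylinder we average over even horizontal translates. In each row of boxes the averaged gauge is $h_1x_1+\phi_A(x_2)$ on $A$ and $h_1x_1+\phi_B(x_2)$ on $B$. Admissibility on the bonds to the left and right gives $\phi_A\le\phi_B$. By Eq. (4) and convexity, $\Psi_r$ does not increase if we replace this gauge by

$$
h_1x_1-\tfrac12\varepsilon(x)\,[\phi_B(x_2)-\phi_A(x_2)] .
$$

The last term contributes nonnegatively for every $U$. So we again obtain the lower bound $r^2F_r(h)$.

By Lemma 2(ii) and Markov's inequality, with probability at least $1-C/\ell$,

$$
\big|\log|\det K_h|-\mathbb E\log|\det K_h|\big|\le\ell n,\qquad \text{the average of }Y_z\text{ is at most }\ell r^{3/2}. \tag{8}
$$

For large $n$, Eq. (8) and the conclusion of Lemma 3 hold together with positive probability. Combining Eqs. (6)–(8) then gives

$$
\big|n^{-2}\mathbb E\log|\det K_h|-F_r(h)\big|\le C\ell\,(r^{-1/2}+r/n).
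$$

Taking $n=r^2$ shows that $|F_r-F_{r'}|\le Cr^{-1/2}\log^2r$ for $r\le r'\le2r$. Hence $F_r$ has a limit $F$. Taking $r\approx n^{2/3}$, we arrive at

$$
|F_r-F|\le Cr^{-1/2}\log^2r,\qquad \big|n^{-2}\mathbb E\log|\det K_h|-F(h)\big|\le Cn^{-1/3}\log^2n . \tag{9}
$$

The second bound holds on the torus and, for $h_2=0$, on the cylinder.

The function $F$ is convex and Lipschitz, and it has the symmetries of the square. It is a disordered analogue of the Ronkin function of dimer models [18], although our determinants need not have Kasteleyn signs.

## V. BEHAVIOR AT SMALL SLOPE

For $0<\delta<1$ define

$$
\Delta(h)=F(h)-F(0),\qquad \rho(\delta)=\max\{|h|:\Delta(h)\le\delta\}.
$$

We shall prove that these sublevel sets shrink to a point.

**Proposition 4.** There is an absolute $\kappa\in(0,1)$ such that, for all sufficiently large even $k$,

$$
\rho(k^{-90})\le\max\Big\{\frac{\rho(k^{-3})}{1+\kappa},\ \frac1k\Big\}.
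$$

Suppose this fails, and write $\rho=\rho(k^{-90})$ and $\rho'=\rho(k^{-3})$. Then $\rho>1/k$ and $\rho\le\rho'<(1+\kappa)\rho$. We use the lengths

$$
r=k^{20},\qquad R=k^{30},\qquad s=k^{33},\qquad n=k^{300},
$$

so that $\ell=O(\log^2k)$.

Take a slope attaining $\rho$ and round it to a point $h$ of the lattice $(4\rho s/n)\mathbb Z^2$. Then $|h|=\rho(1+o(1))$ and $\Delta(h)\le2k^{-90}$. Let $h^{(1)}=h$, and let $h^{(2)}$ be its rotation by $90^\circ$.

We work with one sample on the torus. With probability $1-o(1)$ it has the following properties.

- Lemma 3 provides gauges $v_i^\pm$ of slopes $\pm h^{(i)}$, $i=1,2$.
- Equation (8) holds for these four slopes and for slope $0$. By Eq. (9), each of the five values of $n^{-2}\log|\det K|$ is then within $\frac12k^{-89}$ of $F(0)$.
- The event $\mathcal S_z$ occurs for a fraction at least $1/200$ of the $z\in A$. This follows from Lemma 1 and Chebyshev's inequality, since these events have dependence range $O(s)$.

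We fix such a sample and derive a contradiction.

### A. Regularity of the gauge

We first show that the four gauges are nearly affine on most boxes of size $s$. The reason is that their mean slopes are almost extreme in the sublevel set. Extreme points serve a similar purpose in stochastic homogenization [19].

**Lemma 5.** Let $v$ be one of the four gauges, and call its slope $h$. If $\kappa$ is small enough, then for all but a fraction $2\cdot10^{-4}$ of the $z\in A$,

$$
|v(x)-v(y)-h\cdot(x-y)|\le\rho s/100\qquad\text{for }x,y\text{ within distance }3s\text{ of }z. \tag{10}
$$

*Proof.* We proceed in four steps.

*Local slopes.* Let a bar denote the average over shifts in $A\cap[0,R)^2$. Define

$$
g_i(z)=\tfrac12[\bar v(z+2e_i)-\bar v(z)],\qquad \mathcal E(z)=r^{-2}\,\overline{\Psi_r(v_z)}-F_r(0).
$$

Then $\langle g\rangle=h$. Equations (7)–(9) give $\langle\mathcal E\rangle\le C\ell k^{-10}$.

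A shift by $2e_j$ changes a fraction $O(1/R)$ of the averaging window. So Eq. (5) implies $\langle|g(z+2e_j)-g(z)|\rangle\le C\ell/R$. Summing along a path, and using Eq. (5) for the last one or two steps, we get for $x\in Q$

$$
\big\langle|\bar v(z+x)-\bar v(z)-g(z)\cdot x|\big\rangle\le C\ell\,(1+r^2/R).
$$

Now $\Psi_r$ is convex, and it changes by at most the summed change of its argument on $\partial Q$. Hence

$$
\mathcal E(z)\ge F_r(g(z))-F_r(0)-\mathcal R(z),
$$

where $\mathcal R\ge0$ and $\langle\mathcal R\rangle\le C\ell(1/r+r/R)\le C\ell k^{-10}$. As $F_r\ge F_r(0)$, it follows that

$$
\langle F_r(g)-F_r(0)\rangle\le C\ell k^{-10},\qquad \langle\max(\mathcal E,0)\rangle\le C\ell k^{-10}. \tag{11}
$$

*Concentration of the slopes.* On the circle $|g|=\rho'$ we have $\Delta\ge k^{-3}$, and hence $F_r-F_r(0)\ge k^{-3}/2$. Outside the circle, convexity gives $F_r(g)-F_r(0)\ge k^{-3}|g|/(2\rho')$. Put $\tilde g=g\,\mathbf 1_{|g|\le\rho'}$. Equation (11) then yields $\langle|g-\tilde g|\rangle\le C\ell k^{-7}\rho$, and so

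$$
\langle|\tilde g-h|^2\rangle=\langle|\tilde g|^2\rangle-|h|^2+2h\cdot\langle g-\tilde g\rangle\le4\kappa\rho^2 .
$$

Since $|\tilde g-h|\le4\rho$, we have $\langle|\tilde g-h|^4\rangle\le64\kappa\rho^4$. For any fixed $C'$, we also have

$$
\big\langle|g-\tilde g|^4\,\mathbf 1_{|g|\le C'\ell}\big\rangle\le C\ell^4k^{-7}\rho\le\kappa\rho^4,
$$

because $\rho>1/k$. Together these give

$$
\big\langle|g-h|^4\,\mathbf 1_{|g|\le C'\ell}\big\rangle\le520\,\kappa\rho^4. \tag{12}
$$

*A pointwise bound.* Deleting the entries of $K_v$ smaller than $e^{-\ell}/5$ changes its norm by less than $e^{-\ell}$, so it remains invertible. There is therefore a perfect matching of the torus on whose bonds $v(b)-v(a)\le2\ell$.

In $\Psi_r(v_z)$, choose for $U$ the sites matched outside the box. This gives $\Psi_r(v_z)\ge-\sum_Q\varepsilon v_z-C\ell r^2$. Each bond belongs to exactly one $2\times2$ block whose lower left corner is in $A$. Averaging and using Eq. (3), we obtain

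$$
\mathcal E(z)\ge c_1R^{-2}\sum_{\text{bonds in }z+[R/4,\,3R/4]^2}|\nabla v|-C\ell .
$$

By Eq. (11), $\mathcal E>1$ on a fraction at most $C\ell k^{-10}$ of the sites. Thus, for all $z$ outside a fraction $C\ell k^{-10}(s/R)^2=o(1)$, we have $\mathcal E\le1$ at every point of $z+(R/8)\mathbb Z^2$ within distance $5s$. For such $z$, every square of side $R/4$ centered within $4s$ of $z$ has $\sum|\nabla v|\le C\ell R^2$. By the discrete Poincaré inequality, $v$ deviates from its mean on that square by at most $C\ell R$ on average.

We must still exclude isolated spikes. Start from $S_0=\{b\}$, $b\in B$, and let $S_{j+1}$ consist of the matching partners of all neighbors of $S_j$. The maximum of $v$ increases by at most $2\ell$ per step. In coordinates rotated by $45^\circ$, the neighbors of $S_j$ form a translate of $S_j+\{0,1\}^2$. The Brunn–Minkowski inequality for unions of unit squares then gives

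$$
\sqrt{|S_{j+1}|}\ge\sqrt{|S_j|}+1 .
$$

Starting from an $A$ site gives the same statement for the minimum of $v$, and partners differ by at most $2\ell$.

Take $j=R/32$. Within distance $R/8$ of any site $x$ there are then $c_1R^2$ sites where $v\le v(x)+\ell R$, and as many where $v\ge v(x)-\ell R$. So $v(x)$ is within $C\ell R$ of the mean over its square. Comparing overlapping squares, we get

$$
|v(x)-v(y)|\le C\ell\,(R+|x-y|)
$$

within distance $4s$ of $z$. Within distance $3s$, this implies $|v-\bar v|\le C\ell R=o(\rho s)$ and $|g|\le C'\ell$.

*Conclusion.* The discrete Morrey inequality bounds the oscillation of a function on an $m\times m$ grid by $C_Mm$ times the fourth root of the mean fourth power of its gradient. The constant $C_M$ is absolute. We apply it to $\bar v-h\cdot x$ on the points of $z+2\mathbb Z^2$ within distance $3s$ of $z$.

By Eq. (12) and Markov's inequality, the relevant mean of $|g-h|^4$ is at most $520\cdot10^4\kappa\rho^4$, except for a further fraction $10^{-4}$ of the $z$. A sufficiently small absolute $\kappa$ makes the oscillation at most $\rho s/200$. The pointwise bound extends this to $v$ at all sites and gives Eq. (10). ∎

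### B. Folding the gauge

Put $\eta=e^{-\ell}/n$. Let $K^\circ$ be the restriction of $K$ to the open square $[0,n)^2$, without the bonds that close the torus. For any function $v$ on this square, define

$$
\Phi(v)=\tfrac12\log\det\big(\eta^2+K_v^{\circ T}K_v^\circ\big)-\sum_x\varepsilon(x)v(x).
$$

**Lemma 6.** $\Phi$ is convex. If $f_1$ and $f_2$ are nondecreasing functions of one and the same function on the square, then

$$
\Phi(v+f_1)+\Phi(v+f_2)\le\Phi(v)+\Phi(v+f_1+f_2).
$$

*Proof.* Set $\eta_x=\eta e^{-2\varepsilon(x)v(x)}$. Rescaling rows and columns gives

$$
\Phi=\tfrac12\log\det G^{-1},\qquad G^{-1}={\rm diag}(\eta_x)+\begin{pmatrix}0&K^\circ\\-K^{\circ T}&0\end{pmatrix}.
$$

Since $G_{yx}=\varepsilon(x)\varepsilon(y)G_{xy}$, we have $\partial_x\partial_y\Phi=-2\eta_x\eta_yG_{xy}^2$ for $x\ne y$. Adding a constant to $v$ leaves $\Phi$ unchanged, so the Hessian has zero row sums. Hence

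$$
\Phi''(f_1,f_2)=\sum_{x\ne y}\eta_x\eta_yG_{xy}^2\,[f_1(x)-f_1(y)]\,[f_2(x)-f_2(y)] .
$$

This is nonnegative when $f_1=f_2$, and also under the stated hypothesis. Integration proves both claims. ∎

Inequalities of this type characterize nonlinear Dirichlet forms [20]. A Dirichlet form built from squared scattering amplitudes is also central in Ref. [3], where it is used to prove localization.

Let $v$ now be any admissible gauge on the torus, of slope $h'$, and let $\sigma_j$ be the singular values of $K_v$. Opening the torus is a perturbation of rank at most $2n$, and both matrices have norm at most $4$. Interlacing and Eq. (2) give

$$
\Phi(v)=\log|\det K_{h'}|+\frac12\sum_j\log\big(1+\eta^2/\sigma_j^2\big)+O(\ell n). \tag{13}
$$

For the four gauges $v_i^\pm$ the sum is at most $1$. Thus $\Phi(v_i^\pm)\le n^2[F(0)+k^{-89}]$.

Let $\Lambda(y)=-{\rm dist}(y,8\rho s\,\mathbb Z)$. With offsets $\theta_1,\theta_2$ to be chosen below, define

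$$
d_i=v_i^+-v_i^-,\qquad u_i^\pm=\tfrac12\big[v_i^++v_i^-\pm\Lambda(d_i-\theta_i)\big],\qquad \varphi^\pm=\tfrac12(u_1^\pm+u_2^\pm).
$$

Our rounding of $h$ makes $u_i^\pm$ periodic. Each $u_i^\pm$ is a nondecreasing function of $v_i^+$ and of $v_i^-$, so it is admissible. Hence $\varphi^\pm$ are admissible gauges of slope $0$.

Apply Lemma 6 with $v=v_i^-$ and $f_{1,2}=\frac12[d_i\pm\Lambda(d_i-\theta_i)]$, and then use convexity. This gives

$$
\Phi(\varphi^+)+\Phi(\varphi^-)\le\tfrac12\sum_{i,\pm}\Phi(v_i^\pm)\le2n^2[F(0)+k^{-89}].
$$

Equation (13) with $h'=0$ now shows that, for every choice of offsets,

$$
\#\{j:\sigma_j(K_{\varphi^+})\le\eta\}\le Cn^2k^{-89}. \tag{14}
$$

### C. Counting small singular values

For a fraction at least $1/300$ of the $z\in A$, the event $\mathcal S_z$ occurs and Eq. (10) holds for all four gauges. Select $c_1n^2/s^2$ of these points at mutual distances above $6s$. Each comes with a center $x_0$ and a solution $\psi$.

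For independent uniform offsets, a given center satisfies

$$
\Lambda(d_i(x_0)-\theta_i)\ge-\rho s/100\qquad(i=1,2)
$$

with probability $400^{-2}$. So we can fix the offsets such that this holds for $c_1n^2/s^2$ of the centers.

Consider such a center and a site $x=x_0+y$ at distance $s$ or $s+1$ from it. By Eq. (10), $d_i(x)-\theta_i$ is within $0.03\rho s$ of $2h^{(i)}\cdot y$ modulo $8\rho s$. Also $|2h^{(i)}\cdot y|\le3\rho s$, which is less than half a period. The sum $v_i^++v_i^-$ changes by at most $0.02\rho s$ between $x_0$ and $x$. Therefore

$$
\varphi^+(x)-\varphi^+(x_0)\le-\tfrac12\sum_i|h^{(i)}\cdot y|+0.03\rho s\le-\rho s/3 .
$$

Let $\psi'$ be $\psi$ cut off beyond distance $s$. Then $K\psi'$ is supported on the $O(s)$ sites just considered, and it is bounded there by $12s$. The vector $\chi=e^{\varphi^+}\psi'$ thus satisfies

$$
\|K_{\varphi^+}\chi\|\le Cs^{3/2}e^{-\rho s/3}\|\chi\|\le\eta\|\chi\| ,
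$$

since $\rho s\ge k^{32}$.

For different centers these vectors have disjoint supports, and so do their images. By the min-max principle, $K_{\varphi^+}$ has at least $c_1n^2k^{-66}$ singular values not exceeding $\eta$. This contradicts Eq. (14) and proves Proposition 4. ∎

We iterate the proposition along $k_i=k_0^{30^i}$, with $k_0$ large and even. Induction gives $\rho(k_i^{-3})\le h_*(1+\kappa)^{-i}$. As $\rho$ is monotone, we obtain for small $\delta$

$$
\rho(\delta)\le C\,[\log(1/\delta)]^{-2\alpha},\qquad 2\alpha=\frac{\log(1+\kappa)}{\log30}. \tag{15}
$$

## VI. CALCULATION OF LOCALIZATION LENGTHS

### A. The transfer-matrix method

Consider a strip of width $M$. Let $H_i$ be the Hamiltonian within slice $i$, with its closing bond multiplied by $1$, $-1$ or $0$ for periodic, antiperiodic or hard-wall boundaries. Let $t_i$ be the diagonal matrix of hopping elements between slices $i-1$ and $i$. At $E=0$,

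$$
\begin{pmatrix}t_{i+1}\psi_{i+1}\\ \psi_i\end{pmatrix}=T_i\begin{pmatrix}t_i\psi_i\\ \psi_{i-1}\end{pmatrix},\qquad T_i=\begin{pmatrix}-H_it_i^{-1}&-t_i\\ t_i^{-1}&0\end{pmatrix}.
$$

The $T_i$ are independent, identically distributed and symplectic. Their Lyapunov exponents $\pm\gamma_1,\dots,\pm\gamma_M$, with $\gamma_j\ge0$, are those of Ref. [4]. The largest localization length is $\lambda(M)=1/\min_j\gamma_j$.

Close $L$ slices into a ring, and multiply the hopping from $y$ to $x$ by $e^{(h+i\theta/L)(x_1-y_1)}$, where now $h\ge0$ is a number. Call the resulting matrix $H_{h,\theta}$. The determinant identity for block tridiagonal matrices [21] reads

$$
|\det H_{h,\theta}|=|\zeta|^{-M}\,|\det(\zeta-T_L\cdots T_1)|\prod_{i=1}^L|\det t_i|,\qquad \zeta=e^{Lh+i\theta}.
$$

Averaging its logarithm over $\theta$ replaces the factor $|\zeta-\mu|$ of each eigenvalue $\mu$ by $\max(|\zeta|,|\mu|)$.

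We use the following theorem of Aoun and Sert [22]. For independent, identically distributed invertible matrices with $\mathbb E\log^2\max(\|T\|,\|T^{-1}\|)<\infty$, the logarithm of the spectral radius of $T_L\cdots T_1$, divided by $L$, converges almost surely to the top Lyapunov exponent. No irreducibility is required.

The moment condition holds here for all exterior powers of $T_i$. The convergence also holds in mean, by domination with averages of $\log\|T_i^{\pm1}\|$. Hence

$$
\lim_{L\to\infty}\frac1{LM}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\mathbb E\log|\det H_{h,\theta}|=\mathbb E\log|t|+\frac1M\sum_{j=1}^M\max(\gamma_j,h). \tag{16}
$$

### B. Comparison with the infinite system

We claim that the left-hand side of Eq. (16) equals $2F(he_1)+O(M^{-1/3}\log^2M)$.

For the upper bound, expand $\det H_{h,\theta}$ in the entries outside a grid of $r\times r$ boxes, as for Eq. (6). Inside a box, each minor of $H_{h,\theta}$ factors into a minor of $K_{he_1}$ and one of $K_{-he_1}$, up to a phase. Only boundary sites are deleted in either. The result per site is at most $2F_r(he_1)+C(r^{-1/2}+r/M)$ for $L\ge M$. We take $r\approx M^{2/3}$ and use Eq. (9).

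For the lower bound, let $M'$ be the even member of $\{M,M-1\}$, and let $L=qM'$. Set to zero the closing bonds of the slices and, for odd $M$, the bonds attaching the last row. By Lemma 2(i), this raises the expected logarithm by at most $CL$. The detached row contributes at least $-CL$. What remains is the product of the two sublattice determinants, with slopes $\pm he_1$, of a hard-wall strip of width $M'$.

Consider either slope. Expand the determinant of the $M'\times M'$ cylinder in the $M'$ bonds that close it. For a set $S$ of these bonds, let $Z'(S)$ be the determinant of the opened cylinder with the endpoints of $S$ removed. There are at most $2^{M'}$ terms. By Eq. (9) and Lemma 2(ii), some nonrandom $S$ satisfies

$$
\mathbb E\log|Z'(S)|\ge M'^2F(he_1)-CM^{5/3}\log^2M .
$$

Cut the long strip into $q$ squares, and take the coefficient of the monomial that uses $S$ at every cut. Up to a factor of modulus $e^{O(qM)}$, it is a product of $q$ copies of $Z'(S)$. Lemma 2(i) now gives the lower bound, uniformly in $q$ and $\theta$. This proves the claim.

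Subtracting the case $h=0$ in Eq. (16), we obtain

$$
\frac1M\sum_{j=1}^M\max(h-\gamma_j,0)=2\Delta(he_1)+O(M^{-1/3}\log^2M). \tag{17}
$$

### C. The band center

**Theorem.** There is an absolute $\alpha>0$ with the following property. Let the hopping elements be as in section II. Then there are $h_0>0$ and $M_0$, depending only on $D$, such that Eq. (1) holds at $E=0$ for all $M\ge M_0$, with periodic, antiperiodic or hard-wall boundaries. In particular,

$$
\lambda(M)>(\log M)^\alpha .
$$

*Proof.* Take $\alpha$ from Eq. (15) and put $\delta=\exp(-\frac14h^{-1/\alpha})$. Then $\rho(\delta)\le Ch^2<h$ for $h\le h_0$, if $h_0\le1$ is small enough. So $\Delta(he_1)>\delta$.

For $h\ge(\log M)^{-\alpha}$ we have $\delta\ge M^{-1/4}$. The error in Eq. (17) is then below $\delta$ for large $M$, and

$$
\frac hM\,\#\{j:\gamma_j<h\}\ge\frac1M\sum_j\max(h-\gamma_j,0)\ge\delta .
$$

This implies Eq. (1). The choice $h=(\log M)^{-\alpha}$ gives the last statement. ∎

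## VII. CONCLUSIONS

We have shown that the TMM localization length of the 2D Anderson model with random hopping diverges with the strip width at $E=0$. This holds for all values of $c$ and $w>0$, including the strongest disorder $c/w\approx0.25$ identified in Ref. [4]. The critical behavior seen there up to $M=180$ therefore cannot give way to a finite localization length at larger widths. Nor is the divergence due to a single edge channel or to the parity of $M$, since a positive fraction of all channels has a localization length above any prescribed value.

Our bound is much weaker than the numerically observed law $\lambda(M)\propto M$, and the exponent $\alpha$ is small. The loss arises in Proposition 4, where reducing the slope by a fixed factor requires raising the length scale to a power. A proof of linear growth remains open. The argument also uses $E=0$ and the absence of potential disorder in an essential way, and it makes no statement about the localization found in Ref. [4] when either condition is relaxed.
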